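# A short proof of global well-posedness for the two-dimensional compressible Navier–Stokes equations with far-field vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lü and Song proved global well-posedness for the two-dimensional isentropic Navier–Stokes equations with far-field vacuum under a scaling-invariant smallness condition. We give a shorter proof. The density bound follows from two energy inequalities and one elementary potential estimate, with no time decay, spatial weights or localization of mass. As a result, the energy, the reciprocal mass and the spatial moment drop out of the smallness condition.

## 1. Introduction

Let $\mu>0$, $\mu+\lambda\ge0$ and $\gamma>1$. Write $D_t=\partial_t+u\cdot\nabla$, $\dot u=D_tu$ and $P=\rho^\gamma$. On $\mathbb R^2$ we consider

$$
\begin{gathered}
\rho_t+\operatorname{div}(\rho u)=0,\qquad
\rho\dot u=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u-\nabla P,\\
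(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{gathered}\tag{1}
$$

Fix $q>2$, $\alpha>1$ and $\bar\rho>0$, and put $\bar x=(e+|x|^2)^{1/2}\log^2(e+|x|^2)$. The data satisfy

$$
0\le\rho_0\le\bar\rho,\quad \rho_0\not\equiv0,\quad
\bar x^\alpha\rho_0\in L^1\cap H^1\cap W^{1,q},\quad
\nabla u_0,\ \sqrt{\rho_0}u_0\in L^2. \tag{2}
$$

With $\|\cdot\|_p$ the norm of $L^p(\mathbb R^2)$, set

$$
M=\int\rho_0,\qquad
E_0=\int\Big(\frac{\rho_0|u_0|^2}2+\frac{\rho_0^\gamma}{\gamma-1}\Big),\qquad
H_0=\|\nabla u_0\|_2^2+\|\rho_0^\gamma\|_2^2 .
$$

Let $\mathcal C_\alpha(T)$ be the class of strong solutions, satisfying (1) almost everywhere, such that

$$
\begin{aligned}
&\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\qquad
\bar x^\alpha\rho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
&\sqrt\rho u,\ \nabla u,\ \bar x^{-1}u,\ \sqrt t\sqrt\rho u_t\in L^\infty(0,T;L^2),\\
&\nabla u\in L^2(0,T;H^1)\cap L^{(q+1)/q}(0,T;W^{1,q}),\qquad
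\sqrt t\nabla u\in L^2(0,T;W^{1,q}),\\
&\sqrt\rho u_t,\ \sqrt t\nabla u_t,\ \sqrt t\,\bar x^{-1}u_t\in L^2(0,T;L^2).
\end{aligned}\tag{3}
$$

**Theorem 1.** There is $\varepsilon_0=\varepsilon_0(\mu,\lambda,\gamma)>0$ with the following property. Assume (2) and

$$
J_0:=(1+\bar\rho^\gamma M)\,\bar\rho^{1-\gamma}H_0\le\varepsilon_0. \tag{4}
$$

**(a)** Problem (1) has a unique global solution belonging to $\mathcal C_\alpha(T)$ for every $T>0$. It satisfies $0\le\rho\le2\bar\rho$, and there is $N_1>0$ such that

$$
\int_{B_{N_1(1+t)}}\rho(x,t)\,dx\ge \frac M2\qquad\text{for all }t\ge0 .
$$

**(b)** Suppose also that, for some $\delta_0\in(0,1)$ and $g_0\in L^2$,

$$
\begin{gathered}
\nabla^2\rho_0,\ \nabla^2\rho_0^\gamma\in L^2\cap L^q,\qquad
\bar x^{\delta_0}\nabla^2\rho_0,\ \bar x^{\delta_0}\nabla^2\rho_0^\gamma,\ \nabla^2u_0\in L^2,\\
-\mu\Delta u_0-(\mu+\lambda)\nabla\operatorname{div}u_0+\nabla\rho_0^\gamma=\sqrt{\rho_0}\,g_0 .
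\end{gathered}\tag{5}
$$

Then, for every $T>0$,

$$
\begin{aligned}
&\nabla^2\rho,\ \nabla^2P\in C([0,T];L^2\cap L^q),\qquad
\bar x^{\delta_0}\nabla^2\rho,\ \bar x^{\delta_0}\nabla^2P,\ \nabla^2u\in L^\infty(0,T;L^2),\\
&\sqrt\rho u_t,\ \sqrt t\nabla u_t,\ \sqrt t\,\bar x^{-1}u_t,\ t\sqrt\rho u_{tt},\ t\nabla^2u_t\in L^\infty(0,T;L^2),\\
&\nabla u_t,\ \bar x^{-1}u_t,\ t\nabla u_{tt},\ t\bar x^{-1}u_{tt}\in L^2(0,T;L^2),\\
&t\nabla^3u\in L^\infty(0,T;L^2\cap L^q),\qquad
t\nabla^2(\rho u)\in L^\infty(0,T;L^{(q+2)/2}).
\end{aligned}\tag{6}
$$

### Previous results

Li and Xin [LX] proved global existence for small energy, with a threshold depending on other norms of the data. Lü and Song [LS, Theorems 1.1 and 1.2] proved (a) and (b), with $M/4$ in place of $M/2$, when $\bar\rho\ge1$ and

$$
I_0=\Big(\bar\rho^\gamma M+\frac1{\bar\rho^\gamma M}
+\bar\rho^{\gamma+\frac{\alpha(\gamma+1)}2}\int\rho_0|x|^\alpha\Big)
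(1+\bar\rho E_0)^{3/2}\,\bar\rho^{1-\gamma}H_0
$$

is small. Wen and Wu [WW] and Xu and Zhong [XZ] found other scaling-invariant conditions. Both require small energy, so neither contains the theorem of [LS].

All four proofs bound the density by the same scheme. They prove decay in time, locate a fixed part of the mass in a growing ball, and deduce a weighted Sobolev inequality with a growing constant. Interpolation then balances this growth against the decay.

### What is new

Since $1+m\le\frac32(m+m^{-1})$ for $m>0$, we have $J_0\le\frac32I_0$. Thus **Theorem 1 contains both theorems of [LS]**. Its smallness quantity is unchanged when the data are translated or a constant is added to $u_0$, whereas either operation can make $I_0$ arbitrarily large.

The proof replaces the scheme above by one bound for the effective viscous flux $F$:

$$
\int_0^T\min\{1,t\}^{1/2}\,\|F\|_\infty^2\,dt\le C(1+M)H_0\qquad(\bar\rho=1).
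$$

This bound treats small and large times together. It comes from Lemma 2, applied at the radius $\min\{1,t\}^{1/2}$. Section 5, which is not needed for Theorem 1, shows that the same argument also gives global existence under the far-field vacuum conditions of [WW] and [XZ].

Lemma 2 itself is not new. It is a form of the weighted potential estimate of Fan, Jiang, Li and Lü [FJLL, Lemma 3.1], and we include its proof. They treat bulk viscosities that grow with the density, which excludes (1), and prove there that $\int_\tau^\infty\|F\|_\infty^2\,dt<\infty$ for $\tau>0$.

The two energy inequalities go back to Hoff [H], and we close the first as in [LS]. The comparison along trajectories is a form of Zlotnik's argument [Z]. The logarithmic Gronwall argument follows [BKM, HLX].

### Quoted results

Apart from classical Sobolev and singular integral inequalities, we use only the short-time theory, which is also the starting point of [LS].

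**Local theorem** (Li–Liang [LL, Theorems 1.1 and 1.2, Proposition 3.1]; see also [LX, Lemma 2.1]). *Let $1<a<2$ and assume (2) with $\alpha=a$. Then (1) has a solution in $\mathcal C_a(T_0)$. The time $T_0>0$ depends only on the fixed parameters, on $M$, and on an upper bound for*

$$
\|\bar x^a\rho_0\|_{L^1\cap H^1\cap W^{1,q}}+\|\nabla u_0\|_2+\|\sqrt{\rho_0}u_0\|_2 .
$$

*Solutions in $\mathcal C_a(T)$ are unique. Under (5), the solution satisfies (6) on $[0,T_0]$.*

In [LL] the mass is normalized, which scaling permits. The lifespan and uniqueness statements there also involve a ball containing a fixed fraction of the mass. Chebyshev's inequality supplies such a ball from the weighted $L^1$ bound.

## 2. Basic identities

The scaling

$$
(\rho,u)\mapsto\big(\bar\rho^{-1}\rho,\ \bar\rho^{-\frac{\gamma-1}2}u\big)
\big(\bar\rho^{-\frac{\gamma+1}2}x,\ \bar\rho^{-\gamma}t\big)
$$

preserves (1) and all the function classes above. It replaces $(\bar\rho,M,E_0,H_0)$ by $(1,\bar\rho^\gamma M,\bar\rho E_0,\bar\rho^{1-\gamma}H_0)$. **We therefore assume $\bar\rho=1$.**

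Fix $a=\min\{\alpha,3/2\}$ and a solution in $\mathcal C_a(T)$. The Appendix verifies that the integrations by parts and time differentiations below are valid in this class.

Write $\langle x\rangle=(1+|x|^2)^{1/2}$, $(\nabla u)_{jk}=\partial_ku^j$ and $\nu=2\mu+\lambda$. Set

$$
\begin{gathered}
F=\nu\operatorname{div}u-P,\qquad
\omega=\operatorname{curl}u=\partial_1u^2-\partial_2u^1,\qquad G=F+i\mu\omega,\\
\mathbb S=\mu\nabla u+\big((\mu+\lambda)\operatorname{div}u-P\big)I,\qquad
Z=|\nabla u|+P,\qquad A=\|\sqrt\rho\,\dot u\|_2 .
\end{gathered}
$$

The momentum equation reads $\rho\dot u=\operatorname{div}\mathbb S=\nabla F+\mu(-\partial_2\omega,\partial_1\omega)$. Hence, whenever $\nabla w,\sqrt\rho w\in L^2$,

$$
-\int\rho\dot u\cdot w=\int\mathbb S:\nabla w
=\int\big(F\operatorname{div}w+\mu\omega\operatorname{curl}w\big). \tag{7}
$$

In complex notation the equation is $(\partial_1+i\partial_2)G=\rho(\dot u^1+i\dot u^2)$. The right side lies in $L^{4/3}$, so its convolution with $1/(2\pi z)$ lies in $L^4$ by the Hardy–Littlewood–Sobolev inequality. This convolution differs from $G\in L^2$ by an entire function in $L^2+L^4$, which must vanish. Therefore

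$$
|G(x)|\le\frac1{2\pi}\int\frac{\rho|\dot u|(y)}{|x-y|}\,dy,\qquad
\|G\|_4\le C\|\rho\dot u\|_{4/3}. \tag{8}
$$

The entries of $\nabla u$ are linear combinations of the operators $\partial_j\partial_k\Delta^{-1}$ applied to $F$, $\omega$ and $P$. For $2\le p<\infty$, the Calderón–Zygmund theorem gives

$$
\begin{gathered}
\|Z\|_p\le C_p(\|G\|_p+\|P\|_p),\qquad
\|\nabla G\|_p\le C_p\|\rho\dot u\|_p,\\
\|\nabla^2u\|_p\le C_p(\|\rho\dot u\|_p+\|\nabla P\|_p).
\end{gathered}\tag{9}
$$

By (3), $\nabla u\in L^1(0,T;L^\infty)$ and $u\in L^\infty(0,T;L^2(B_1))$. So $u$ has a bi-Lipschitz flow $X(t,y)$, and

$$
\rho\circ X=\frac{\rho_0}{\det\nabla X}
=\rho_0\exp\Big(-\int_0^t(\operatorname{div}u)\circ X\,ds\Big). \tag{10}
$$

In particular $\int\rho=M$. We use the rules

$$
\frac d{dt}\int f=\int(D_tf+f\operatorname{div}u),\qquad
D_t\nabla u=\nabla\dot u-(\nabla u)^2,\qquad
D_tP=-\gamma P\operatorname{div}u. \tag{11}
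$$

Taking $w=u$ in (7) gives the energy inequality

$$
\int\Big(\frac{\rho|u|^2}2+\frac P{\gamma-1}\Big)+\mu\int_0^t\|\nabla u\|_2^2\,ds\le E_0. \tag{12}
$$

## 3. The density bound

In this section, constants depend only on $\mu,\lambda,\gamma$. Put $\sigma=\min\{1,t\}$.

**Lemma 2** (cf. [FJLL]). If $0\le\rho\le2$ and $\int\rho=M$, then for all $x\in\mathbb R^2$, $r>0$ and $w\in H^1_{\rm loc}$,

$$
\int\frac{\rho|w|(y)}{|x-y|}\,dy
\le C\log^{1/2}\Big(e+\frac M{r^2}\Big)\|\sqrt\rho w\|_2+Cr\|\nabla w\|_2 .
$$

*Proof.* Take $x=0$. Let $m=\int_{B_r}\rho$, and let $\bar w$ be the mean of $w$ on $B_r$. Splitting at $|y|=\sqrt m$ gives $\int_{B_r}\rho/|y|\le(4\pi+1)\sqrt m$. By the Poincaré–Sobolev inequality,

$$
\begin{aligned}
\sqrt m\,|\bar w|&\le\|\sqrt\rho w\|_2+\sqrt2\,\|w-\bar w\|_{L^2(B_r)}
\le\|\sqrt\rho w\|_2+Cr\|\nabla w\|_2,\\
\int_{B_r}\frac{|w-\bar w|}{|y|}&\le Cr^{1/2}\|w-\bar w\|_{L^4(B_r)}\le Cr\|\nabla w\|_2 .
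\end{aligned}
$$

Since $|w|\le|\bar w|+|w-\bar w|$, these estimates control the integral over $B_r$. Outside $B_r$, use Cauchy–Schwarz and

$$
\int_{|y|>r}\frac{\rho}{|y|^2}\le2\pi\log\Big(1+\frac M{r^2}\Big)+1,
$$

which follows by splitting at $|y|^2=r^2+M$. ∎

The mean $\bar w$ enters only through $\sqrt m\,|\bar w|$. This is why no lower bound on the local mass is needed.

**Proposition 3.** Let $(1+M)H_0\le\varepsilon_0$, with $\varepsilon_0\le1$ small enough. If a solution in $\mathcal C_a(T)$ satisfies $\rho\le2$, then $\rho\le3/2$ and

$$
\sup_{0<t\le T}\|Z\|_2^2+\int_0^T\big(A^2+\sigma^{3/2}\|\nabla\dot u\|_2^2\big)\,dt\le CH_0. \tag{13}
$$

*Proof.* **Step 1: the first energy inequality.** By (11),

$$
D_tF=\nu\operatorname{div}\dot u+O(Z^2),\qquad D_t\omega=\operatorname{curl}\dot u+O(Z^2).
$$

Thus (7) with $w=\dot u$, together with (9), gives

$$
\frac d{dt}\int\Big(\frac{F^2}{2\nu}+\frac{\mu\omega^2}2\Big)+A^2
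\le C\|Z\|_3^3\le C\|G\|_3^3+C\|P\|_3^3 .
$$

By (11) and Young's inequality,

$$
\frac d{dt}\int P^2=-\frac{2\gamma-1}{\nu}\int P^2(P+F)\le-c\|P\|_3^3+C\|G\|_3^3 .
$$

For a sufficiently large constant $K$, define

$$
\mathcal H=\int\Big(\frac{F^2}{2\nu}+\frac{\mu\omega^2}2+KP^2\Big),\qquad
\mathcal D=A^2+\|P\|_3^3 .
$$

Then $\mathcal H$ is comparable to $\|Z\|_2^2$, and

$$
\mathcal H'+\mathcal D\le C\|G\|_3^3\le C\|G\|_2\|G\|_4^2. \tag{14}
$$

By (8), $\|G\|_4^2\le C\|\rho\|_2A^2\le C\sqrt M A^2$. Hence

$$
\mathcal H'+\mathcal D\le C_1(M\mathcal H)^{1/2}\mathcal D .
$$

Initially, $\limsup_{t\downarrow0}\mathcal H\le CH_0$ (Appendix, item 4). For small $\varepsilon_0$, the factor $C_1(M\mathcal H)^{1/2}$ therefore starts below $1/2$. While it is below $1/2$, $\mathcal H$ cannot increase, so it stays below $1/2$. Consequently

$$
\sup_{0<t\le T}\mathcal H+\int_0^T\mathcal D\,dt\le CH_0. \tag{15}
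$$

**Step 2: the second energy inequality.** Apply $D_t+\operatorname{div}u$ to $\rho\dot u=\operatorname{div}\mathbb S$. This gives $\rho D_t\dot u=\operatorname{div}\mathbb S^\sharp$, where, by (11),

$$
\mathbb S^\sharp:=D_t\mathbb S+\mathbb S\operatorname{div}u-\mathbb S(\nabla u)^{\mathsf T}
=\mu\nabla\dot u+(\mu+\lambda)(\operatorname{div}\dot u)I+O(Z^2).
$$

Testing with $\dot u$ yields

$$
(A^2)'=-2\int\mathbb S^\sharp:\nabla\dot u. \tag{16}
$$

Use Young's inequality, (9), the bound $P\le2^\gamma$, and $\|G\|_4^2\le C\|G\|_2\|\nabla G\|_2$. We obtain

$$
(A^2)'+\mu\|\nabla\dot u\|_2^2\le C\|Z\|_4^4\le C(1+\mathcal H)\mathcal D .
$$

Multiply by $\sigma^{3/2}$ and integrate. There is no term at $t=0$, because $tA^2$ is bounded (Appendix, item 2). Hence

$$
\int_0^T\sigma^{3/2}\|\nabla\dot u\|_2^2\,dt
\le C\int_0^T\sigma^{1/2}(1+\sigma\mathcal H)\mathcal D\,dt. \tag{17}
$$

Together with (15) and $H_0\le1$, this proves (13).

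**Step 3: the flux.** By (8) and Lemma 2 with $w=\dot u$ and $r=\sqrt\sigma$,

$$
\|F\|_\infty^2\le C\log(e+M/\sigma)A^2+C\sigma\|\nabla\dot u\|_2^2 .
$$

So (17) gives

$$
\eta^2:=\int_0^T\sigma^{1/2}\|F\|_\infty^2\,dt
\le C\int_0^T\sigma^{1/2}\big(\log(e+M/\sigma)+\sigma\mathcal H\big)\mathcal D\,dt. \tag{18}
$$

Since $\sigma^{1/2}\log(e+M/\sigma)\le C(1+M)$, (15) yields $\eta^2\le C(1+M)H_0\le C\varepsilon_0$. Choose $\varepsilon_0$ so that $\eta\le\min\{1,\nu\log\frac32\}$.

**Step 4: trajectories.** Along a trajectory with $\rho_0>0$, (10) gives

$$
\nu\frac d{dt}\log\rho=-P-F .
$$

Suppose $\rho>1$ at time $t$, and let $s<t$ be the last earlier time at which $\rho=1$. Then $P\ge1$ on $[s,t]$. Also $\int_s^t\sigma^{-1/2}\le1+t-s$. By Cauchy–Schwarz and $\eta\le1$,

$$
\nu\log\rho(t)\le\int_s^t(\|F\|_\infty-1)\le\eta\sqrt{1+t-s}-(t-s)\le\eta .
$$

Thus $\rho\le3/2$. ∎

## 4. Proof of Theorem 1

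Let $T^*$ be the maximal existence time in the class $\mathcal C_a$. The function $\|\rho(t)\|_\infty$ is continuous and starts at or below $1$. By Proposition 3, the bounds $\rho\le3/2$ and (13) hold on $[0,T^*)$. No further smallness is used.

By (12), $\frac d{dt}\int\rho\langle x\rangle\le\int\rho|u|\le\sqrt{2ME_0}$, so

$$
\int\rho\langle x\rangle\le\int\rho_0\langle x\rangle+t\sqrt{2ME_0}. \tag{19}
$$

Chebyshev's inequality now gives the mass bound in (a).

Fix a finite $T\le T^*$. In this section, constants may depend on $T$ and on the solution, but not on $t<T$. We claim that

$$
\sup_{t<T}\|\bar x^\alpha\rho(t)\|_{L^1\cap H^1\cap W^{1,q}}<\infty. \tag{20}
$$

**Step 1: integrability of $\rho\dot u$.** Let $\bar w$ be the mean of $w$ on $B_1$. For $2\le p<\infty$, the Poincaré–Sobolev inequality and comparison of the means on successive dyadic balls give

$$
\int_{B_{2^k}}|w-\bar w|^p\le C_p4^k(1+k)^p\|\nabla w\|_2^p .
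$$

Summing over $k\ge0$, we get $\int|w-\bar w|^p\langle x\rangle^{-3}\le C_p\|\nabla w\|_2^p$. By Hölder's inequality and (19),

$$
\int\rho|w-\bar w|^p
\le\Big(\int\rho\langle x\rangle\Big)^{3/4}
\Big(\int\rho|w-\bar w|^{4p}\langle x\rangle^{-3}\Big)^{1/4}
\le C\|\nabla w\|_2^p .
$$

The case $p=2$ gives $\sqrt M|\bar w|\le\|\sqrt\rho w\|_2+C\|\nabla w\|_2$. The case $p=q$, with $w=\dot u$, then gives $\|\rho\dot u\|_q\le C(A+\|\nabla\dot u\|_2)$. Therefore

$$
g:=1+\|\rho\dot u\|_2+\|\rho\dot u\|_q\in L^1(0,T).
$$

Here we use (13) on $[T/2,T)$, and the momentum equation and (3) on $[0,T/2]$.

**Step 2: the Lipschitz bound.** Split the kernel of $\partial_j\partial_k\Delta^{-1}$ at the radii $r\le1$ and $1$. On the inner part, use its zero mean on circles and Morrey's inequality. This gives

$$
\|\partial_j\partial_k\Delta^{-1}f\|_\infty
\le C\Big(r^{1-2/q}\|\nabla f\|_q+\big(1+\log\tfrac1r\big)\|f\|_\infty+\|f\|_2\Big).
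$$

Put $Y=e+\|\nabla\rho\|_q$. Apply this estimate to $P$ with $r^{1-2/q}=1/Y$. Apply it to $G$ with $r=1$, using $\|G\|_\infty\le C(\|G\|_2+\|\nabla G\|_q)$. With (9) and (13), we obtain

$$
\|\nabla u\|_\infty\le C(g+\log Y),\qquad
\|\nabla^2u\|_p\le C(g+\|\nabla\rho\|_p)\quad(p=2,q). \tag{21}
$$

Differentiating (10) gives $|D_t\nabla\rho|\le C|\nabla u||\nabla\rho|+C|\nabla^2u|$ along almost every trajectory. Hence

$$
Y'\le C\|\nabla u\|_\infty Y+C\|\nabla^2u\|_q\le Cg\,Y\log Y .
$$

So $Y$ is bounded, and $\nabla u\in L^1(0,T;L^\infty)$.

**Step 3: the weights.** Average the inequality $|u(x)|\le|u(y)|+\|\nabla u\|_\infty|x-y|$ against $\rho(y)\,dy/M$. By (12) and (19),

$$
|u(x)|\le C(1+\|\nabla u\|_\infty)\langle x\rangle .
$$

Thus, uniformly for $t<T$, the flow is bi-Lipschitz and $\langle X(t,y)\rangle$ is comparable to $\langle y\rangle$. Formula (10) gives

$$
\rho\circ X\le C\rho_0,\qquad
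|\nabla\rho|\circ X\le C|\nabla\rho_0|+C\rho_0\int_0^t|\nabla^2u|\circ X\,ds .
$$

Note that $\bar x^\alpha\rho_0\in L^1\cap L^\infty$ and $|\nabla\bar x|\le C\bar x$. The first inequality therefore bounds $\bar x^\alpha\rho$ in $L^1\cap L^\infty$. The second, with (21), gives

$$
\|\bar x^\alpha\nabla\rho(t)\|_p\le C+C\int_0^t(g+\|\nabla\rho\|_p)\,ds\qquad(p=2,q).
$$

Since $\bar x\ge1$, Gronwall's inequality proves (20).

**Step 4: conclusion.** By (12), (13) and (20), the local theorem applies at almost every $t_1<T$, with a lifespan $T_0$ independent of $t_1$. If $T^*<\infty$, take $T=T^*$ and $t_1>T^*-T_0/2$. By uniqueness, the new solution agrees with the old one on $[t_1,T^*)$. It extends the old one beyond $T^*$, a contradiction.

Hence $T^*=\infty$, and (20) places the solution in every $\mathcal C_\alpha(T)$. It is unique because $\mathcal C_\alpha(T)\subset\mathcal C_a(T)$. This proves (a).

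For (b), fix $T$ and the corresponding $T_0$. The local theorem gives (6) on $[0,T_0]$. At almost every time in this interval the solution again satisfies (5), with $g_0=-\sqrt\rho\,\dot u$. Restart at such a time in $(T_0/2,3T_0/4)$ and repeat. Finitely many overlapping intervals cover $[0,T]$, which proves (6). ∎

## 5. A by-product for small energy

**Theorem 4.** Theorem 1 remains true if (4) is replaced by

$$
\bar\rho E_0\Big(1+(\bar\rho^{1-\gamma}H_0)^2\log^3(e+\bar\rho^\gamma M)\Big)\le\varepsilon_0. \tag{22}
$$

*Proof.* Let $\bar\rho=1$ and $\rho\le2$. It suffices to prove the conclusion of Proposition 3. Inequalities (14), (17) and (18) were derived without smallness.

Take $w=u$ in (7), and use (12) and $\|P\|_2^4\le\|P\|_1\|P\|_3^3$. This gives

$$
\mathcal H\le C\big(\sqrt{E_0}\,A+\|P\|_2^2\big)\le C\sqrt{E_0\mathcal D}.
$$

The right side of (14) is at most $C\|G\|_2^2\|\nabla G\|_2\le C\mathcal HA\le C\sqrt{E_0}\,\mathcal D$. So $\mathcal H'+\frac12\mathcal D\le0$ for small $\varepsilon_0$, and (15) holds. Multiplying this differential inequality by $\sigma$, and using (12) and $P\le2^\gamma$, we also get

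$$
\sup_t\sigma\mathcal H+\int_0^T\sigma\mathcal D\,dt\le C\int_0^{\min\{1,T\}}\mathcal H\,dt\le CE_0 .
$$

Now (13) follows from (15) and (17). By (18) and Hölder's inequality,

$$
\eta^2\le C\log(e+M)\int_0^T\sigma^{1/3}\mathcal D\,dt
\le C\log(e+M)E_0^{1/3}H_0^{2/3}\le C\varepsilon_0^{1/3}.
$$

Step 4 of Proposition 3 applies unchanged. ∎

For $\bar\rho=1$, the small quantity in [WW] is at least $E_0+(M^{-6/5}+M^{4/5})E_0H_0^2$. The far-field vacuum quantity in [XZ] is at least $(1+M^{-2/3})(E_0+MH_0)$. The latter exceeds $E_0$, and its cube is at least $(1+M^{2/3})^3E_0H_0^2$. So each of these conditions, with a small enough threshold, implies (22).

## Appendix. Validity of the computations for strong solutions

Fix a solution in $\mathcal C_a(T)$. Statements at a fixed time hold for almost every $t$.

**1. The weak form (7).** For bounded $w$, test with $w\chi(x/R)$, where $\chi\in C_c^\infty$ equals $1$ on $B_1$. The cutoff error is at most $C\|w\|_\infty\|Z\|_{L^2(|x|>R)}$, which tends to $0$. For general $w$, truncate its components and use dominated convergence.

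**2. Regularity of $\dot u$.** In this item constants may depend on the solution. By Morrey's inequality, (3) and (9),

$$
|u(x)|\le C\langle x\rangle^{1/2}(1+\|\nabla u\|_4),\qquad
\|\nabla u\|_4^2\le C\|\nabla^2u\|_2\le C(1+A).
$$

Since $\langle x\rangle\rho$ is bounded, $A$ is finite and $A\le\|\sqrt\rho u_t\|_2+C(1+A)^{1/2}$. Hence $A\in L^2(0,T)$ and $tA^2$ is bounded.

Singular integrals with smooth homogeneous kernels are bounded on $L^2(\mathbb R^2,|x|\,dx)$ [S]. Applied to the momentum equation, this gives

$$
\|\langle x\rangle^{1/2}\nabla^2u\|_2
\le C\|\langle x\rangle^{1/2}(\rho\dot u+\nabla P)\|_2\le C(1+A).
$$

It follows that $\nabla\dot u=\nabla u_t+(u\cdot\nabla)\nabla u+(\nabla u)^2$, $D_t\nabla u$ and $\mathbb S^\sharp$ belong to $L^2(\tau,T;L^2)$ for every $\tau>0$.

**3. Time derivatives.** For $t>0$, the functions $f=u,\nabla u,P$ are locally $H^1$ in space and time. By mollification, $\partial_t(f\circ X)=(D_tf)\circ X$. Changing variables by $X$ and using item 2 justifies the uses of (11), and shows that $\mathcal H$ is locally absolutely continuous on $(0,T]$.

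To prove (16), put $v=\dot u\circ X$ and $\Sigma=(\mathbb S\circ X)\operatorname{cof}\nabla X$, where $\operatorname{cof}N=(\det N)N^{-\mathsf T}$. Then

$$
\Sigma_t=(\mathbb S^\sharp\circ X)\operatorname{cof}\nabla X\in L^2(\tau,T;L^2),
$$

and (7) becomes

$$
\int\rho_0v(t)\cdot\phi=-\int\Sigma(t):\nabla\phi
\qquad(\sqrt{\rho_0}\phi,\ \nabla\phi\in L^2).
$$

Subtract these identities at times $t+h$ and $t$, with $\phi=v(t+h)+v(t)$:

$$
\frac{A^2(t+h)-A^2(t)}h=-\int\frac{\Sigma(t+h)-\Sigma(t)}h:\nabla\big(v(t+h)+v(t)\big).
$$

As $h\to0$, the right side converges in $L^1_{\rm loc}(0,T)$ to $-2\int\Sigma_t:\nabla v=-2\int\mathbb S^\sharp:\nabla\dot u$. So $A^2$ is locally absolutely continuous and (16) holds.

**4. The initial time.** The time derivative of $\sqrt{\rho_0}\,u\circ X$ has $L^2$ norm $A\in L^2(0,T)$. Hence this function converges in $L^2$ as $t\downarrow0$. The initial condition for $\rho u$ identifies the limit as $\sqrt{\rho_0}u_0$, which justifies (12) from $t=0$.

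For $w=u-u_0\circ X^{-1}$, it also gives $\|\sqrt\rho w\|_2\le\int_0^tA=o(\sqrt t)$. Since $A=O(t^{-1/2})$, (7) yields $\int\mathbb S:\nabla w\to0$. By Young's inequality,

$$
\|\nabla u\|_2^2\le C(\mu,\lambda)\big(\|P\|_2^2+\|\nabla(u_0\circ X^{-1})\|_2^2\big)+o(1).
$$

Finally, $\nabla X\to I$ uniformly and $P\to\rho_0^\gamma$ in $L^2$. Thus $\limsup_{t\downarrow0}\mathcal H\le C(\mu,\lambda,\gamma)H_0$. ∎
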